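\documentclass[a4paper,11pt]{article}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{xmp}{Example}
\newtheorem*{xmps}{Examples}
\newtheorem*{rmk}{Remark}

\newcommand{\MIC}{\mathrm{MIC}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title{Frobenius descent for twisted connections\\ without nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gros, Le Stum and Quir\'os proved that Frobenius pullback is an equivalence between topologically quasi-nilpotent twisted connections of levels $-1$ and $0$.
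We determine what happens without the nilpotence hypothesis, in any dimension.
Modulo a power of $(p,q-1)$, the descents of a twisted connection are the solutions of explicit Artin--Schreier equations in its endomorphism ring.
We deduce a necessary and sufficient condition on supports for Frobenius pullback to be an equivalence, the \'etale local descent of every twisted connection of finite type, and a description of the whole category of level $0$ in terms of level $-1$.
We also show that no linear functor gives a similar equivalence at lower levels.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Pulling back along a lifting $F$ of Frobenius raises the level of an arithmetic $\mathcal D$-module by one.
At non-negative levels this operation is an equivalence on all modules, by a theorem of Berthelot (\cite{Ber00}, theorem 2.3.6).
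Shiho went one step lower and showed that it identifies $p$-connections, which have level $-1$, with ordinary connections, provided that both are quasi-nilpotent (\cite{Shi15}, theorem 3.1).
Modulo $p$, this is the local Cartier transform of Ogus and Vologodsky \cite{OV07}.

Gros, Le Stum and Quir\'os found the $q$-analog.
For a $(p,q-1)$-adically complete algebra $A$ with one \'etale coordinate, and its Frobenius twist $A'$, they define categories of twisted connections of level $-m$ and level raising functors
\[
F^* : \MIC_q^{(-m)}(A'/R) \to \MIC_q^{(-m+1)}(A/R).
\]
Their main theorem (\cite{GLQ20}, theorem 4.8 and corollary 4.9) says that, for $m=1$, this functor is an equivalence on hyper-stratified modules, hence on finitely presented topologically quasi-nilpotent ones.
It has since been globalized, in any dimension, as an equivalence between prismatic crystals and $q$-crystals (\cite{Li21}, see also \cite{GLQ22}).
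Descriptions of prismatic crystals in several variables are given in \cite{MT20} and \cite{Tsu24}, and Shiho's theorem now has a logarithmic version \cite{Fer26}.
In all these comparisons, quasi-nilpotence is either assumed or built into the notion of a crystal.
A stack-theoretic framework that allows non-nilpotent coefficients has been announced by Bhatt, Kanaev, Mathew, Vologodsky and Zhang (see \cite{Bha26}, remark 2.2.11); we do not use it.

In this article we describe level raising on \emph{all} twisted connections.
Let $A$ be \'etale over $R[x_1,\dots,x_d]$, where $R$ is any ring in which $(p,q-1)^{n+1}=0$; complete modules are then handled by passing to the limit.
The elements $t_i=x_i^{p^{n+1}}$ and $\psi_i=\partial_i^{p^{n+1}}$ are central in the ring $\mathrm D^{(0)}_{A}$ of twisted differential operators, and our main result (theorem \ref{main}) is an isomorphism
\[
\mathrm D^{(0)}_{A}[u_1,\dots,u_d]\big/\big(t_i^{p-1}u_i^p-u_i-\psi_i\big)_{1\le i\le d}\ \simeq\ \mathrm M_{p^d}\big(\mathrm D^{(-1)}_{A'}\big),
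\]
under which $F^*$ becomes restriction of scalars.
Thus a twisted connection of level $-1$ on $A'$ is the same thing as a twisted connection of level $0$ on $A$ together with commuting horizontal solutions of $d$ Artin--Schreier equations.
There is no nilpotence, finiteness or flatness assumption on the modules.

Modulo $(p,q-1)$, the equations define an \'etale endomorphism $\pi$ of the cotangent bundle.
We show that $F^*$ is an equivalence between the objects supported on closed subsets $S$ and $\Sigma$ if and only if $\pi$ maps $S$ isomorphically onto $\Sigma$ (theorem \ref{supports}).
Quasi-nilpotent descent is the case of the zero section, which has relative dimension $d$, whereas $S$ can have relative dimension $2d-1$.
It also follows that every twisted connection of finite type descends \'etale locally (theorem \ref{local}), and that the whole of $\MIC_q^{(0)}(A/R)$ is equivalent to a category of twisted connections of level $-1$ with an explicit descent datum (theorem \ref{kummer}).
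The extra data cannot be dropped: the full categories of levels $-1$ and $0$ are not $R$-linearly equivalent.
For $m\ge2$, not even the quasi-nilpotent categories are, outside a degenerate case (proposition \ref{nogo}).

The proof does not involve divided powers or stratifications, and it starts from two known ideas.
The first is the splitting, by Ogus and Vologodsky (\cite{OV07}, section 2), of the Azumaya algebra of differential operators \cite{BMR08} on the \'etale covering $\pi$.
This is the case $n=0$ of our isomorphism.
The second is that $p^n$-th powers of central elements lift to central elements, which underlies the computation of centers by Stewart and Vologodsky \cite{SV11}.
The new point is that the splitting survives deformation in both $p$ and $q$, although the functions on the covering deform to the non-commutative ring of operators of level $-1$.

The first two sections set up twisted connections and level raising in several variables.
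Section \ref{abstract} contains the deformation argument, for abstract algebras.
We apply it to Frobenius descent in sections \ref{descent} and \ref{whole}, and pass to complete modules in section \ref{complete}.
The last section treats the other levels, and extends Shiho's theorem on a smooth scheme with an arbitrary lifting of Frobenius.

\section{Twisted connections in several variables}\label{setup}

We fix a prime $p$ and integers $d\ge1$ and $n\ge0$.
Let $R$ be a commutative ring, $q\in R$ and $I=(p,q-1)$.
Except in section \ref{complete}, we assume that $I^{n+1}=0$.
A bar denotes reduction modulo $I$, and $(k)_Q=1+Q+\dots+Q^{k-1}$.
Let $A\neq0$ be an \'etale algebra over $R[x]=R[x_1,\dots,x_d]$.
We use multi-indices, with standard basis $e_1,\dots,e_d$.

\'Etale algebras and their morphisms lift uniquely along nilpotent thickenings, and the relative Frobenius of an \'etale map in characteristic $p$ is an isomorphism (\cite{Stacks}, tags 039R and 0EBS).
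The $r$-th Frobenius twist of $\ol A$ over $\ol R$ therefore lifts to an \'etale algebra $A^{(r)}$ over $R[x^{p^r}]$, and
\[
R[x]\otimes_{R[x^{p^r}]}A^{(r)}\simeq A .
\]
We view the $A^{(r)}$ as a decreasing sequence of subrings of $A$.
We put $A'=A^{(1)}$ and $x_i'=x_i^p$, and write $F:A'\to A$ for the inclusion.
If $\Gamma=(\mathbb Z/p)^d$ is identified with $\{0,\dots,p-1\}^d$, then $A$ is free over $A'$ on the $x^a$, $a\in\Gamma$.
When $R$ has a Frobenius lift $\phi$, as in \cite{GLQ20}, uniqueness of liftings identifies $A'$ with $R\otimes_{\phi,R}A$.

Let $Q\in1+I$.
Then $(p^{n+1})_Q=\prod_{j=0}^n(p)_{Q^{p^j}}$ lies in $I^{n+1}=0$, so that $Q^{p^{n+1}}=1$.
Hence the operators
\[
\sigma_{Q,i}(x^k)=Q^{k_i}x^k,\qquad \partial_{Q,i}(x^k)=(k_i)_Q\,x^{k-e_i}
\]
on $R[x]$ are linear over $R[x^{p^{n+1}}]$, and extend $A^{(n+1)}$-linearly to $A$.
One checks on monomials that $\sigma_{Q,i}$ is a ring automorphism, that
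\[
\partial_{Q,i}(fg)=\partial_{Q,i}(f)g+\sigma_{Q,i}(f)\partial_{Q,i}(g),
\]
and that operators with different indices commute.
Modulo $I$, they become the identity and $\partial/\partial x_i$.
We add a prime to denote the same operators on $A'$ for the coordinates $x'$.
For $g\in A'$ we have
\begin{equation}\label{chain}
\sigma_{Q,i}(g)=\sigma'_{Q^p,i}(g),\qquad \partial_{Q,i}(g)=(p)_Q\,x_i^{p-1}\partial'_{Q^p,i}(g),
\end{equation}
since both sides are $A^{(n+2)}$-linear and agree on monomials in $x'$.

\begin{dfn}
A \emph{twisted connection of level $-m$} on an $A$-module $M$ is a family of commuting $R$-linear endomorphisms $\partial_1,\dots,\partial_d$ of $M$ such that
\[
\partial_i(fs)=(p^m)_q\,\partial_{q^{p^m},i}(f)\,s+\sigma_{q^{p^m},i}(f)\,\partial_i(s)\qquad(f\in A,\ s\in M).
\]
It is \emph{quasi-nilpotent} if each $\partial_i$ is locally nilpotent.
\end{dfn}

For $d=1$ this is the notion of \cite{GLQ20}, section 3.
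A map is \emph{horizontal} if it is $A$-linear and commutes with the $\partial_i$.
The resulting category $\MIC_q^{(-m)}(A/R)$ is the category of left modules over the iterated Ore extension $\mathrm D_A^{(-m)}$ of $A$ defined by the same rules.
This ring is a free left $A$-module on the $\partial^k$, and in particular it is flat over $R$.
Over $A'$ we always write $\theta_i$ instead of $\partial_i$.

The $\partial_i$ are $A^{(n+1)}$-linear.
If $A\to A_1$ is \'etale, they extend linearly to a twisted connection on $A_1\otimes_AM=A_1^{(n+1)}\otimes_{A^{(n+1)}}M$.

\section{Level raising}\label{raising}

In this section $m\ge1$ is arbitrary.
We put $Q=q^{p^{m-1}}$ and $\lambda=(p^{m-1})_q$, so that $(p^m)_q=\lambda\,(p)_Q$.

Let $M'\in\MIC_q^{(-m)}(A'/R)$.
Following proposition 4.2 of \cite{GLQ20}, we define operators on $F^*M'=A\otimes_{A'}M'$ by
\[
\partial_i(f\otimes s)=\lambda\,\partial_{Q,i}(f)\otimes s+x_i^{p-1}\sigma_{Q,i}(f)\otimes\theta_is .
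\]
They are well defined by \eqref{chain}, and satisfy the Leibniz rule of level $-m+1$.
For $a\in\Gamma$,
\begin{equation}\label{basis}
\partial_i(x^a\otimes s)=
\begin{cases}
x^{a-e_i}\otimes\big(\lambda\,(a_i)_Q+Q^{a_i}x_i'\theta_i\big)s&\text{if }a_i\ne0,\\
x^{a+(p-1)e_i}\otimes\theta_is&\text{if }a_i=0,
\end{cases}
\end{equation}
which shows that they commute.
This defines the \emph{level raising} functor $F^*$.
A \emph{descent} of an object $M$ of level $-m+1$ is an object $M'$ of level $-m$ with a horizontal isomorphism $F^*M'\simeq M$.

The decomposition $A=\bigoplus_a x^aA'$ is a $\Gamma$-grading, and descents can be described formally in these terms.

\begin{prop}\label{graded}
The functor $F^*$ is an equivalence from $\MIC_q^{(-m)}(A'/R)$ to the category of $\Gamma$-graded $A$-modules $M$ with a twisted connection of level $-m+1$, such that $\partial_i$ has degree $-e_i$ and $A\otimes_{A'}M_0\to M$ is bijective.
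\end{prop}

\begin{proof}
By \eqref{basis}, $F^*M'$ is such an object.
Conversely, given $M$, multiplication by $x^a$ is a bijection $M_0\to M_a$.
We may thus define $\theta_i$ on $M_0$ by $\partial_is=x_i^{p-1}\theta_is$.
The Leibniz rule of level $-m$ follows from \eqref{chain}.
The $\theta_i$ commute because $\partial_j\partial_is=x_i^{p-1}x_j^{p-1}\theta_j\theta_is$ for $i\neq j$.
The two constructions are functorial and inverse to each other.
\end{proof}

The problem is to decide which connections carry such gradings, and how many.
We translate it into a question about rings.
Write $D=\mathrm D_A^{(-m+1)}$ and $D'=\mathrm D_{A'}^{(-m)}$.
The left $D$-module $P=F^*D'$ is also a right $D'$-module, free of rank $p^d$.
This gives a morphism of $R$-algebras
\begin{equation}\label{rho}
\rho:D\to E:=\End_{D'}(P)\simeq\mathrm M_{p^d}(D').
\end{equation}
We have $F^*M'=P\otimes_{D'}M'$.
So $F^*$ is the Morita equivalence from $D'$-modules to $E$-modules, followed by restriction of scalars along $\rho$.
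The centers of $D'$ and $E$ coincide, a central element $z$ acting on $F^*M'$ as $1\otimes z$.

\section{Artin--Schreier extensions of algebras}\label{abstract}

This section only uses that $I$ is an ideal of $R$ with $p\in I$ and $I^{n+1}=0$.
Algebras need not be commutative.
The following lemma is well known (see \cite{SV11} when $I=(p)$).

\begin{lem}\label{central}
If an element $z$ of an $R$-algebra $D$ is central modulo $I$, then $z^{p^n}$ is central.
\end{lem}

\begin{proof}
Suppose that $z$ is central modulo $I^k$, with $k\ge1$, and let $y\in D$.
Then $[z,y]\in I^kD$ and $[z,[z,y]]\in I^{2k}D$.
Hence
\[
[z^p,y]=\sum_{j=0}^{p-1}z^j[z,y]z^{p-1-j}\equiv pz^{p-1}[z,y]\equiv0\mod I^{k+1}D,
\]
and we conclude by induction.
\end{proof}

\begin{dfn}\label{ASdef}
An \emph{Artin--Schreier extension} is a morphism of $R$-algebras $\rho:D\to E$, together with central $\ol R$-subalgebras $Z\subset\ol D$ and $B\subset\ol E$ with $\ol\rho(Z)\subset B$, such that
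\begin{enumerate}
\item $E$ is flat over $R$ and $\ol D$ is faithfully flat over $Z$;
\item the map $\ol D\otimes_ZB\to\ol E$ is bijective;
\item for some $b_{ij},\xi_i\in Z$ and $\theta_i\in B$, sending $U_i$ to $\theta_i$ gives an isomorphism
\[
Z[U_1,\dots,U_d]\Big/\Big(\sum_jb_{ij}U_j^p-U_i-\xi_i\Big)_{1\le i\le d}\simeq B .
\]
\end{enumerate}
We denote by $\pi:\Spec B\to\Spec Z$ the corresponding \'etale map.
\end{dfn}

We fix such an extension, and liftings $\wt b_{ij},\wt\xi_i\in D$.
Let $C\subset D$ be the $R$-subalgebra generated by the $z^{p^n}$, where $z$ runs through all liftings of elements of $Z$.
By lemma \ref{central}, $C$ is central in $D$ and $\rho(C)$ is central in $E$.
Reduction gives a morphism $C\to Z$.
Let $\wt C$ be the quotient of $C[U_1,\dots,U_d]$ by the equations
\begin{equation}\label{system}
\sum_j\wt b_{ij}^{\,p^n}U_j^p-U_i=\wt\xi_i^{\,p^n}\qquad(1\le i\le d).
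\end{equation}
It is \'etale over $C$, because the Jacobian matrix is $-1$ modulo $p$.

\begin{prop}\label{lift}
The system \eqref{system} has a unique solution $(u_i)$ in the center of $E$ such that $u_i$ reduces to $\theta_i^{p^n}$.
It induces isomorphisms
\[
Z\otimes_C\wt C\simeq B\quad\text{and}\quad D\otimes_C\wt C\simeq E .
\]
\end{prop}

\begin{proof}
The center $K$ of $E$ is a $C$-algebra, in which $K\cap IE$ is a nilpotent ideal.
If $\wt\theta_i\in E$ lifts $\theta_i$, then $\wt\theta_i^{\,p^n}\in K$ by lemma \ref{central}.
Raising the relations of $B$ to the power $p^n$, we see that these elements solve \eqref{system} modulo $K\cap IE$.
Since $\wt C$ is \'etale over $C$, this solution lifts uniquely to $K$.

The ring $Z\otimes_C\wt C$ is the $n$-th Frobenius twist of $B$ over $Z$, and its map to $B$, given by $U_i\mapsto\theta_i^{p^n}$, is the $n$-th relative Frobenius.
It is bijective because $B$ is \'etale over $Z$.
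The morphism $D\otimes_C\wt C\to E$ therefore reduces to the isomorphism $\ol D\otimes_ZB\simeq\ol E$.
It is surjective because $I$ is nilpotent.
As $E$ is flat over $R$, its kernel $N$ satisfies $N=IN$, and so $N=0$.
\end{proof}

\begin{lem}\label{rigid}
Let $M$ be a $D$-module, and let $(v_i)$ and $(w_i)$ be solutions of \eqref{system} in $\End_D(M)$ whose $2d$ entries commute with each other.
If they agree on $\ol M$, then they are equal.
\end{lem}

\begin{proof}
They generate a commutative $C$-algebra, in which the elements that vanish on $\ol M$ form a nilpotent ideal, and $\wt C$ is unramified over $C$.
\end{proof}

The \emph{support} of a $D$-module $M$ is the support of the $Z$-module $\ol M$.
It is contained in a closed subset $\Sigma$ if and only if the elements of the ideal of $\Sigma$ are locally nilpotent on $\ol M$.
Since $I^kM/I^{k+1}M$ is a quotient of $I^k\otimes_R\ol M$, this also means that their liftings are locally nilpotent on $M$.
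The modules supported on $\Sigma$ are therefore stable under submodules, quotients and extensions.
The same applies to $E$-modules and closed subsets of $\Spec B$.
Closed subsets always carry their reduced structure.

\begin{prop}\label{abssupp}
For closed subsets $S\subset\Spec B$ and $\Sigma\subset\Spec Z$, the following are equivalent:
\begin{enumerate}
\item $\pi$ induces an isomorphism $S\simeq\Sigma$;
\item restriction along $\rho$ induces an equivalence from $E$-modules supported on $S$ to $D$-modules supported on $\Sigma$.
\end{enumerate}
In this case, restriction is also an equivalence between the full subcategories of the unbounded derived categories of $E$ and $D$ formed by the complexes with cohomology supported on $S$ and $\Sigma$.
\end{prop}

\begin{proof}
Let $J_S\subset B$ and $J_\Sigma\subset Z$ be the ideals of $S$ and $\Sigma$.

Assume the first condition.
Then $S$ is a section of the separated \'etale map $\pi^{-1}(\Sigma)\to\Sigma$.
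It is thus the open and closed subscheme on which some idempotent $\varepsilon\in B/J_\Sigma B$ equals $1$.
Every $p^n$-th power in $B=Z\otimes_C\wt C$ comes from $\wt C$, so $\varepsilon$ is the image of some $g\in\wt C$, and $B[1/g]/J_\Sigma=B/J_S=Z/J_\Sigma$.
Consider the exact functor
\[
G(M)=\wt C[1/g]\otimes_CM
\]
from $D$-modules to $E$-modules.
If $M$ is supported on $\Sigma$, then $\ol{G(M)}=B[1/g]\otimes_Z\ol M$ is supported on $S$, because $J_SB[1/g]=J_\Sigma B[1/g]$.

We claim that $M\to G(M)$ is then bijective.
Using the filtration by the $I^kM$, it suffices to show that $L\to B[1/g]\otimes_ZL$ is bijective for every $Z$-module $L$ supported on $\Sigma$.
By filtered colimits and extensions, we may take $L=Z/J$ with $V(J)\subset\Sigma$.
Now $Z/J\to B[1/g]/J$ is \'etale and becomes an isomorphism modulo the nilradical of $Z/J$.
It is therefore an isomorphism, which proves the claim.

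Let $N$ be an $E$-module supported on $S$.
Its restriction is supported on $\Sigma$, and $g$ is bijective on $N$ since $g-1$ is locally nilpotent.
The action map $G(N)\to N[1/g]=N$ is an $E$-linear retraction of the bijection $N\to G(N)$, hence an isomorphism.
This proves the second condition.
For complexes with the given supports, the natural maps $M\to G(M)$ and $G(N)\to N[1/g]\leftarrow N$ are quasi-isomorphisms, because all the functors are exact.
This gives the derived statement.

Conversely, assume the second condition.
The $E$-module $N=\ol D\otimes_ZB/J_S$ is supported on $S$.
Its $D$-submodule $N_0=D\cdot1$ is therefore supported on $\Sigma$.
By assumption, the inclusion $N_0\subset N$ comes from a morphism of $E$-modules.
So $N_0$ is an $E$-submodule containing $1$, and $N_0=N$.
Since $\ol D$ is faithfully flat over $Z$, the map $Z\to B/J_S$ is surjective.
Thus $\pi$ maps $S$ isomorphically onto a reduced closed subscheme $\Sigma_1$.
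By the first part, a $D$-module is supported on $\Sigma$ if and only if it is supported on $\Sigma_1$.
As $\ol D/J\ol D$ has support $V(J)$ for every ideal $J\subset Z$, we get $\Sigma=\Sigma_1$.
\end{proof}

\section{Frobenius descent and Artin--Schreier equations}\label{descent}

We return to section \ref{raising} and take $m=1$ until the end of section \ref{complete}.
Thus $D=\mathrm D_A^{(0)}$ and $D'=\mathrm D_{A'}^{(-1)}$.

The ring $\ol D$ is the usual ring of crystalline differential operators on $\ol A$.
The elements $\xi_i=\partial_i^p$ are central in $\ol D$, and act on a module as its $p$-curvature.
The polynomial ring $Z=\ol{A'}[\xi_1,\dots,\xi_d]$ is central, and $\ol D$ is free over $Z$ on the $x^a\partial^b$ with $a,b\in\Gamma$.
On the other side, $B:=\ol{D'}=\ol{A'}[\theta_1,\dots,\theta_d]$ is commutative because $(p)_q\in I$.
We have $\ol E=\End_B(\ol A[\theta])$ and $\ol\rho(\partial_i)=\partial/\partial x_i+x_i^{p-1}\theta_i$.

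The next lemma is the \'etale splitting of Ogus and Vologodsky.
We recall a proof, allowing functions $h_j$ that are zero here and will be needed in section \ref{other}.

\begin{lem}[\cite{OV07}]\label{OV}
Let $h_1,\dots,h_d\in\ol A$ and $c_{ij}=\delta_{ij}x_i^{p-1}+\partial h_j/\partial x_i$.
Let $\ol\rho:\ol D\to\End_B(\ol A[\theta])$ be a ring morphism under which $\ol A$ acts by multiplication and $\partial_i$ acts by $\partial/\partial x_i+\sum_jc_{ij}\theta_j$.
Then
\[
\ol\rho(\xi_i)=\sum_jc_{ij}^p\theta_j^p-\theta_i\in B,
\]
and $\ol D\otimes_ZB\to\End_B(\ol A[\theta])$ is bijective.
\end{lem}

\begin{proof}
Put $\nu_i=\partial/\partial x_i$.
Jacobson's formula gives $(\nu_i+f)^p=\nu_i^p+f^p+\nu_i^{p-1}(f)$ for $f\in\ol A[\theta]$.
Since $\nu_i^p=0$ and $\nu_i^{p-1}(c_{ij})=-\delta_{ij}$, the first assertion follows.

The image of $\ol D\otimes_ZB$ contains $\ol A[\theta]$, hence also the $\nu_i$.
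If $w=(p-1,\dots,p-1)$, the operators $(-1)^dx^a\nu^wx^{w-b}$ for $a,b\in\Gamma$ are the matrix units of the basis $(x^a)$.
The map is thus surjective, and both sides are free of rank $p^{2d}$ over $B$.
\end{proof}

It follows that \eqref{rho} is an Artin--Schreier extension, with
\[
\pi^*(\xi_i)=x_i'^{\,p-1}\theta_i^p-\theta_i .
\]
We choose the liftings $\wt b_{ij}=\delta_{ij}x_i'^{\,p-1}$ and $\wt\xi_i=\partial_i^p$, and keep the notations $C$ and $\wt C$.

\begin{thm}\label{main}
The elements $t_i=x_i^{p^{n+1}}$ and $\psi_i=\partial_i^{p^{n+1}}$ are central in $\mathrm D_A^{(0)}$.
There are unique central elements $u_i\equiv\theta_i^{p^n}\bmod I$ of $\mathrm D_{A'}^{(-1)}$ that satisfy, in $E$, the equations
\begin{equation}\label{AS}
t_i^{p-1}u_i^p-u_i=\psi_i\qquad(1\le i\le d),
\end{equation}
and $\rho$ extends to an isomorphism
\[
\mathrm D_A^{(0)}[U_1,\dots,U_d]\big/\big(t_i^{p-1}U_i^p-U_i-\psi_i\big)_{i}\simeq\mathrm M_{p^d}\big(\mathrm D_{A'}^{(-1)}\big),\qquad U_i\mapsto u_i .
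\]
Consequently, level raising is an equivalence from $\MIC_q^{(-1)}(A'/R)$ to the category of objects of $\MIC_q^{(0)}(A/R)$ endowed with commuting horizontal endomorphisms $u_1,\dots,u_d$ that satisfy \eqref{AS}.
\end{thm}

\begin{proof}
The statements about rings are lemma \ref{central} and proposition \ref{lift}.
The last one follows from the Morita description of $F^*$ at the end of section \ref{raising}.
\end{proof}

In particular, the isomorphism classes of descents of a given $M$ are in bijection with the commuting horizontal solutions of \eqref{AS} on $M$.

\begin{xmps}\leavevmode
\begin{enumerate}
\item In general $u_i\ne\theta_i^{p^n}$.
For $R=\mathbb Z/4$, $p=2$ and $q=d=n=1$, formula \eqref{basis} gives $\rho(\partial^4)=x'^2\theta^4+2x'\theta^3-\theta^2$, and $u=\theta^2+2x'\theta^3$.
\item If all the $x_i$ are invertible, then $\wt C$ is free of rank $p^d$ over $C$.
Hence $M^{\oplus p^d}\simeq\wt C\otimes_CM$ descends for every $M$.
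\end{enumerate}
\end{xmps}

Proposition \ref{abssupp} now gives the exact range of validity of Frobenius descent.

\begin{thm}\label{supports}
Let $S\subset\Spec\ol{A'}[\theta]$ and $\Sigma\subset\Spec\ol{A'}[\xi]$ be closed.
Level raising induces an equivalence between twisted connections of level $-1$ supported on $S$ and twisted connections of level $0$ supported on $\Sigma$ if and only if $\pi$ induces an isomorphism $S\simeq\Sigma$.
It then induces an equivalence between the derived categories with these supports as well.\qed
\end{thm}

\begin{xmps}\leavevmode
\begin{enumerate}
\item For the zero sections, we obtain the equivalence between quasi-nilpotent objects.
\item More generally, $S$ can be any section $\theta_i=\alpha_i$ with $\alpha_i\in\ol{A'}$.
\item On $S=V(x_1'\theta_1,\dots,x_d'\theta_d)$, the map $\pi$ is $-\mathrm{Id}$.
So it is enough to require that the $x_i'\theta_i$ on one side, and the $x_i^p\partial_i^p$ on the other, be locally nilpotent.
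\item Suppose that the $x_i$ are invertible and that $\ol R$ contains $\mathbb F_{p^d}$, with basis $\beta_1,\dots,\beta_d$ over $\mathbb F_p$.
Then $\pi$ is a Galois covering with group $\Gamma$, acting by $x_i'\theta_i\mapsto x_i'\theta_i+a_i$.
The hypersurface $S=V(\sum_i\beta_ix_i'\theta_i)$ is disjoint from its non-trivial translates, so the theorem applies to it.
\end{enumerate}
\end{xmps}

For modules of finite type, the condition on supports can always be met locally.
The next theorem may be compared with Groechenig's \'etale local comparison of flat connections and Higgs bundles on curves in characteristic $p$ \cite{Gro12}, which also uses spectral coverings.

\begin{thm}\label{local}
Let $M\in\MIC_q^{(0)}(A/R)$ be such that $\ol M$ is finitely generated over $\ol A$.
There is a faithfully flat \'etale $A$-algebra $A_1$, depending only on $\ol M$ with its connection, such that $A_1\otimes_AM$ descends to level $-1$ over $A_1'$.
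\end{thm}

\begin{proof}
Since $\ol M$ is finite over $\ol{A'}$, it is killed by $f_i(\xi_i)$ for some monic polynomials $f_i$ over $\ol{A'}$.
The scheme $T=\Spec Z/(f_1(\xi_1),\dots,f_d(\xi_d))$ is finite free over $X'=\Spec\ol{A'}$.
Let $Y'$ be the Weil restriction of $\pi^{-1}(T)\to T$ along $T\to X'$.
It is affine and \'etale over $X'$ (\cite{BLR90}, section 7.6).

The map $\pi$ is surjective, because each of its equations has a root in any algebraically closed field.
A geometric fiber of $T\to X'$ is a finite sum of spectra of artinian local rings with algebraically closed residue field, so $\pi$ has a section over it.
Hence $Y'\to X'$ is surjective.

Let $A_1$ be the \'etale $A$-algebra that lifts $\ol A\otimes_{\ol{A'}}\mathcal O(Y')$.
Then $\Spec\ol{A_1'}=Y'$, by invariance of the \'etale site under the relative Frobenius.
The module $A_1\otimes_AM$ is supported on $Y'\times_{X'}T$, over which $\pi$ has a tautological section, and theorem \ref{supports} applies.
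\end{proof}

The \emph{de Rham complex} of a twisted connection is the Koszul complex of its $d$ operators.
Its comparison requires a weaker condition.

\begin{prop}\label{cohom}
Suppose that the support of $M'\in\MIC_q^{(-1)}(A'/R)$ meets the inverse image under $\pi$ of the zero section only inside the zero section.
Then the map $s\,dx'_J\mapsto\big(\prod_{j\in J}x_j^{p-1}\otimes s\big)\,dx_J$ is a quasi-isomorphism between the de Rham complexes of $M'$ and $F^*M'$.
\end{prop}

\begin{proof}
Give $dx_i$ the degree $e_i$.
The de Rham complex of $F^*M'$ is the direct sum of its homogeneous parts.
By \eqref{basis}, the part of degree $a$ is the Koszul complex on $M'$ of the operators $\theta_i$ for $a_i=0$ and $(a_i)_q+q^{a_i}x_i'\theta_i$ for $a_i\neq0$.
Our map is the inclusion of the part of degree $0$.
If $a\ne0$, the common zero locus of these operators in $\Spec B$ lies over the zero section and is disjoint from the zero section.
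It therefore misses the support of each $B$-module $I^kM'/I^{k+1}M'$.
The Koszul complexes of these modules are acyclic, and so is that of $M'$.
\end{proof}

\section{The whole category of level zero}\label{whole}

Since $E=D\otimes_C\wt C$, the functor $F^*$ has a left adjoint $F_+$, characterized by $F^*F_+M=\wt C\otimes_CM$ as $E$-modules.
The equations \eqref{AS} have roots in any algebraically closed field over $C$.
So $\wt C$ is faithfully flat over $C$, and $F_+$ is exact and faithful.
We shall make descent along $C\to\wt C$ explicit.

The element $t_i$ is a power of $x_i'$ and is central in both $D$ and $D'$.
We can therefore invert $x_i'$ in twisted connections of either level.
For $a\in\Gamma$, the substitution $u_i\mapsto u_i+a_i/t_i$ preserves \eqref{AS} modulo $I$.
By \'etaleness, it lifts to a unique $C$-automorphism $\tau^a$ of $\wt C[1/t^a]$, and $\tau^a\tau^b=\tau^{a+b}$ on $\wt C[1/t^at^b]$.

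\begin{lem}\label{square}
The map $\wt C\otimes_C\wt C\to\prod_{a\in\Gamma}\wt C[1/t^a]$, $f\otimes g\mapsto(f\tau^a(g))_a$, is an isomorphism.
\end{lem}

\begin{proof}
Both sides are \'etale over the first factor $\wt C$, so we may work modulo $I$.
The source is then generated over this factor by the $w_i=1\otimes u_i-u_i\otimes1$, subject to
\[
0=t_i^{p-1}w_i^p-w_i=w_i\prod_{k=1}^{p-1}(t_iw_i-k).
\]
The factors are pairwise comaximal, and the Chinese remainder theorem applies.
\end{proof}

For $M'$ of level $-1$, let $M'(a)$ be the module $M'[1/x'^a]$, with $\theta_i$ replaced by
\[
x_i'^{-1}\big((a_i)_q+q^{a_i}x_i'\theta_i\big)
\]
whenever $a_i\neq0$.

\begin{lem}\label{twist}
This is a twisted connection of level $-1$.
The bijection
\[
\iota_a:F^*M'(a)\to(F^*M')[1/t^a],\qquad f\otimes s\mapsto fx^a\otimes s,
\]
is horizontal, and $\iota_a\circ c=\tau^a(c)\circ\iota_a$ for all $c\in\wt C$.
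\end{lem}

\begin{proof}
Shift the grading of $N=(F^*M')[1/t^a]$ by $a$.
As $x^a$ is invertible on $N$, proposition \ref{graded} still applies, and \eqref{basis} shows that the corresponding descent is $(M'(a),\iota_a)$.

Put $v_i=\iota_au_i\iota_a^{-1}$.
This is a horizontal solution of \eqref{AS} on $N$.
The original action of $u_j$ on $M'$ induces a horizontal endomorphism of $M'(a)$.
Its pullback by $F$ is $E$-linear and corresponds under $\iota_a$ to the action of $u_j$ on $N$.
So $v_i$ commutes with all the $u_j$, hence with $\wt C[1/t^a]$.
On $\ol N$ we have $v_i=(\theta_i+a_i/x_i')^{p^n}=u_i+a_i/t_i$.
Lemma \ref{rigid} gives $v_i=\tau^a(u_i)$.
\end{proof}

These two lemmas measure the failure of full faithfulness.

\begin{cor}
For all $M',N'\in\MIC_q^{(-1)}(A'/R)$ and $k\geq0$, we have
\[
F_+F^*M'\simeq\bigoplus_{a\in\Gamma}M'(a)\quad\text{and}\quad\Ext_D^k(F^*M',F^*N')\simeq\bigoplus_{a\in\Gamma}\Ext^k_{D'}(M'(a),N').
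\]
\end{cor}

\begin{proof}
By lemma \ref{square}, $F^*M'\otimes_C\wt C$ is the sum of the $(F^*M')[1/t^a]$, with $\wt C$ acting through $\tau^a$.
This gives the first formula by lemma \ref{twist}.
The second follows because the adjoint functors $F_+$ and $F^*$ are both exact.
\end{proof}

\begin{dfn}
A \emph{Kummer structure} on $M'\in\MIC_q^{(-1)}(A'/R)$ consists of an $A'$-linear endomorphism $y_i$ of $M'[1/x_i']$ for each $i$, such that
\[
y_i^p=x_i',\qquad x_i'\theta_i\,y_i=y_i\,(1+q\,x_i'\theta_i),\qquad\theta_jy_i=y_i\theta_j\quad(j\neq i),
\]
and such that $y_i$ and $y_j$ commute on $M'[1/x_i'x_j']$.
\end{dfn}

\begin{thm}\label{kummer}
The functor $F_+$ induces an equivalence between $\MIC_q^{(0)}(A/R)$ and the category of twisted connections of level $-1$ over $A'$ endowed with a Kummer structure.
A quasi-inverse is
\[
(M',y)\mapsto\big\{s\in F^*M':\ x_is=(1\otimes y_i)s\ \text{ in }(F^*M')[1/x_i]\text{ for all }i\big\}.
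\]
\end{thm}

\begin{proof}
By faithfully flat descent (\cite{Stacks}, tag 023N), $M\mapsto\wt C\otimes_CM$ is an equivalence from $D$-modules to $E$-modules $N=F^*M'$ endowed with a $D$-linear descent datum along $C\to\wt C$.
By lemma \ref{square}, such a datum is a family of horizontal $\tau^a$-semilinear bijections $T_a$ of $N[1/t^a]$.
The same lemma identifies the triple tensor product with $\prod_{a,b}\wt C[1/t^at^b]$, and the cocycle condition reads $T_aT_b=T_{a+b}$ on $N[1/t^at^b]$.
The datum thus amounts to the operators $T_i=T_{e_i}$, subject to $T_i^p=1$ on $N[1/t_i]$ and $T_iT_j=T_jT_i$ on $N[1/t_it_j]$.
The descended module consists of the $s\in N$ whose image in each $N[1/t_i]$ is fixed by $T_i$.

By lemma \ref{twist}, a bijection $T_i$ is horizontal and $\tau^{e_i}$-semilinear if and only if $T_i^{-1}\iota_{e_i}$ is $E$-linear.
By Morita equivalence, this means that $T_i^{-1}\iota_{e_i}=1\otimes y_i$ for a horizontal isomorphism $y_i:M'(e_i)\to M'[1/x_i']$.
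Horizontality of $y_i$ is expressed by the two commutation rules with $\theta_i$ and $\theta_j$.
Finally $T_i^{-1}=x_i^{-1}\otimes y_i$.
So $T_i^p=1$ means $y_i^p=x_i'$, which forces $y_i$ to be bijective, and the $T_i$ commute exactly when the $y_i$ do.
The same formula gives the stated description of the fixed elements.
\end{proof}

\begin{rmk}
When all the $x_i$ are invertible, the theorem is elementary.
In that case $F_+M$ is $M$ viewed as an $A'$-module, with $\theta_i=x_i^{1-p}\partial_i$ and $y_i=x_i$.
This is the analog of the Frobenius descendant of a $p$-adic differential equation (\cite{Ked10}, chapter 10).
The content of the theorem is that no further datum is needed along the divisors $x_i=0$.
\end{rmk}

\section{Complete modules}\label{complete}

In this section $I$ is no longer nilpotent.
Let $A$ be a non-zero $I$-adically complete $R[x]$-algebra such that $A/I^{n+1}A$ is \'etale over $(R/I^{n+1})[x]$ for all $n$.
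This includes the situation of \cite{GLQ20}.
We define $A'$ and the operators on $A$ and $A'$ by passing to the limit, and we only consider $I$-adically complete modules.
Such a module $M$ is the same thing as the system of its reductions $M_n=M/I^{n+1}M$ (\cite{Stacks}, tag 09B8).
Its support is by definition that of $\ol M$.

\begin{thm}\label{limit}
Level raising is an equivalence from complete twisted connections of level $-1$ over $A'$ to complete twisted connections $M$ of level $0$ over $A$ endowed, for each $n$, with a commuting horizontal solution $u^{(n)}$ of the equations \eqref{AS} on $M_n$, such that
\begin{enumerate}
\item $u_i^{(n+1)}$ and $u_j^{(n)}$ commute on $M_n$ for all $i,j$;
\item $u_i^{(n+1)}$ and $(u_i^{(n)})^p$ agree on $\ol M$ for all $i$.
\end{enumerate}
Moreover, the first assertion of theorem \ref{supports}, theorem \ref{local}, proposition \ref{cohom} and the equivalence of theorem \ref{kummer} hold for complete modules, with completed localizations, \'etale extensions and tensor products.
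\end{thm}

\begin{proof}
Write $E_n$ for the ring $E$ attached to $A/I^{n+1}A$.
By theorem \ref{main}, $u^{(n)}$ makes $M_n$ an $E_n$-module, hence an $E_{n+1}$-module, and $u^{(n+1)}$ induces a second $E_{n+1}$-module structure on $M_n$.
We must show that they agree if and only if the two conditions hold.
The conditions are necessary, since the elements $u_i$ of $E_{n+1}$ are central and reduce to $\theta_i^{p^{n+1}}$.
Conversely, let $v_i$ be the action of these elements for the first structure.
By the first condition, $u_j^{(n+1)}$ is linear for that structure, so it commutes with the $v_i$.
By the second, $v_i$ and $u_i^{(n+1)}$ agree on $\ol M$.
They are then equal on $M_n$ by lemma \ref{rigid}.

The functor $F^*$ commutes with reduction, so the equivalences of theorem \ref{supports} pass to the limit.
The converse implication follows by restricting to objects killed by $I$.
The proof of theorem \ref{local} then applies unchanged.
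For proposition \ref{cohom}, the limit of a tower of acyclic complexes with surjective transition maps is acyclic.
Finally, the quasi-inverse of theorem \ref{kummer} is given by a formula that does not involve $n$.
Being an $R$-linear equivalence, it commutes with reduction modulo the finitely generated ideals $I^k$, and we can again pass to the limit.
\end{proof}

\begin{rmk}
A complete module is topologically quasi-nilpotent if and only if it is supported on the zero section.
Moreover $F^*$ preserves and reflects finite presentation, since $F$ is faithfully flat.
We therefore recover corollary 4.9 of \cite{GLQ20} for complete modules.
Completeness is automatic for finite projective modules, and for all finitely generated modules when $A$ is noetherian.
We say nothing about non-separated modules.
\end{rmk}

In some cases, the whole question is decided in characteristic $p$.

\begin{cor}\label{simple}
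Let $M$ be a complete twisted connection of level $0$.
Assume that $\ol M$ is finitely generated over $\ol A$ and that its horizontal endomorphisms all come from $Z$, which holds for instance if $\ol M$ is invertible.
Then the isomorphism classes of descents of $M$ are in bijection with the solutions of $x_i'^{\,p-1}\alpha_i^p-\alpha_i=\xi_i$ in the commutative ring $Z/\mathrm{Ann}(\ol M)$.
\end{cor}

\begin{proof}
A solution is a section of $\pi$ over $\Spec Z/\mathrm{Ann}(\ol M)$.
As $\pi$ is \'etale and separated, a section is determined by its image, which is closed.
By theorem \ref{main} for $n=0$, a descent $M'$ gives a section, whose image is the support of $M'$.
By the complete version of theorem \ref{supports}, the image of any section supports exactly one descent of $M$ up to isomorphism.
These constructions are inverse to each other.
\end{proof}

\begin{xmp}
Let $R=\mathbb Z_p$, $q=1$, $A=\mathbb Z_p[x^{\pm1}]^\wedge$, and $L=A$ with $\partial(1)=1$.
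The equation of corollary \ref{simple} is $(x'\alpha)^p-x'\alpha=x'$.
So $L$ does not descend, but it does on the \'etale covering that lifts $y^p-y=x$.

By the second example after theorem \ref{main}, $L^{\oplus p}$ descends modulo every power of $p$.
However, it does not descend, so the compatibility conditions in theorem \ref{limit} are needed.
Indeed, adjoin a primitive $p$-th root of unity $\zeta$.
The grading of a descent would give an automorphism of $L^{\oplus p}$, equal to $\zeta^a$ in degree $a$, which is semilinear for $x\mapsto\zeta x$ and commutes with $x\partial$.
Its matrix $H=\sum_k H_kx^k$ would satisfy $dH/dx=(\zeta-1)H$.
Hence $H_k=0$ for $k<0$ and $H_k=(\zeta-1)^kH_0/k!$ for $k\geq0$.
When $k$ is a power of $p$, the scalar has valuation $1/(p-1)$.
Since $H_k\to0$, we would get $H=0$.
\end{xmp}

\section{Other levels and other liftings of Frobenius}\label{other}

We assume again that $I^{n+1}=0$.
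It is noted in \cite{Shi15} and \cite{GLQ20} that $F^*$ is not an equivalence for $m\ge2$.
No condition on supports can repair this: if $M'\neq0$ is killed by $I$, multiplication by $x_1$ is a horizontal endomorphism of $F^*M'$ that does not come from $M'$.
The next result excludes all other linear functors as well.

\begin{prop}\label{nogo}\leavevmode
\begin{enumerate}
\item There is no $R$-linear equivalence between $\MIC_q^{(-1)}(A'/R)$ and $\MIC_q^{(0)}(A/R)$.
\item If $m\ge2$ and $(p^{m-1})_q\neq0$ in $A$, there is no $R$-linear equivalence between $\MIC_q^{(-m)}(A'/R)$ and $\MIC_q^{(-m+1)}(A/R)$, nor between their subcategories of quasi-nilpotent objects.
\end{enumerate}
\end{prop}

\begin{proof}
In the first case, $\ol D$ and $B$ would be Morita equivalent over $\ol R$.
Choose a residue field $k$ of $\ol R$ with $\ol A_k\neq0$.
Then $\ol D_k\simeq\End_{B_k}(V)$ for a finite projective module $V$ over $B_k$, which is a finite product of domains.
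Such a ring is either commutative or contains a non-zero nilpotent element.
But $\ol D_k$ is not commutative, and it has no non-zero nilpotent element because its graded ring for the order filtration is reduced.

In the second case, put $\lambda=(p^{m-1})_q\in I$, $Q=q^{p^{m-1}}$ and $J=(p^m)_qR\subset\lambda I$.
The center of a category is the endomorphism ring of its identity functor.
Consider the restriction map from the center of the subcategory of objects killed by $J$ to that of the subcategory of objects killed by $I$.
Its surjectivity is invariant under $R$-linear equivalences.

At level $-m$, the ring $D'/JD'=(A'/JA')[\theta]$ is commutative, since $q^{p^m}-1\in J$.
The restriction map is $(A'/JA')[\theta]\to\ol{A'}[\theta]$, or the same map on power series in the quasi-nilpotent case.
It is surjective.

At level $-m+1$, multiplication by $x_1$ is in the center of the subcategory of objects killed by $I$.
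Suppose that it lifts, and evaluate a lifting on the quasi-nilpotent object $A/JA$ with $\partial_i=\lambda\partial_{Q,i}$.
We obtain $f\in A/JA$ with $f\equiv x_1\bmod I$ and $\lambda\partial_{Q,1}(f)=0$.
As $\partial_{Q,1}(f)\equiv1\bmod I$ is a unit, $\lambda\in JA\subset\lambda IA$.
Hence $\lambda=0$ in $A$, a contradiction.
\end{proof}

Our twisted results depend on coordinates, as does the functor $F^*$ itself.
For $q=1$ they have a global form, in the setting of \cite{Shi15}, section 1.
Let $\mathcal S$ be a flat $\mathbb Z/p^{n+2}$-scheme, and denote reduction modulo $p^{k+1}$ by a subscript $k$.
Let $X$ and $X'$ be smooth $\mathcal S$-schemes and $F:X\to X'$ any lifting of the relative Frobenius of $X_0/\mathcal S_0$.
Using $dF/p$, Shiho defines a functor $F^*$ from integrable $p$-connections on $X_n'$ to integrable connections on $X_n$.
The $p$-curvature of the pullback of the universal Higgs module $\mathrm{Sym}\,\mathcal T_{X_0'}$ defines an endomorphism $\pi$ of the cotangent bundle $T^*X'_0$, given locally by lemma \ref{OV}.

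\begin{thm}
If $\pi$ maps a closed subset $S\subset T^*X_0'$ isomorphically onto a closed subset $\Sigma$, then $F^*$ is an equivalence from quasi-coherent integrable $p$-connections on $X_n'$ supported on $S$ to quasi-coherent integrable connections on $X_n$ supported on $\Sigma$.
Every integrable connection on a quasi-coherent $\mathcal O_{X_n}$-module of finite type lies, \'etale locally, in the essential image of $F^*$.
\end{thm}

\begin{proof}
Objects and morphisms glue for the Zariski topology on both sides.
We may therefore assume that $\mathcal S_n$, $X_n$ and $X'_n$ are the spectra of rings $R$, $A$ and $A'$, and that $X$ and $X'$ have \'etale coordinates with $F^*(x_j')=x_j^p+ph_j$.
The $A'$-module $A$ is free on the $x^a$, since this holds modulo $p$ and $A$ is flat over $R$.
With $q=1$, the two kinds of connections are the modules over $D'=\mathrm D^{(-1)}_{A'}$ and $D=\mathrm D^{(0)}_A$, and Shiho's functor is given by
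\[
\partial_i(f\otimes s)=\frac{\partial f}{\partial x_i}\otimes s+\sum_jf\Big(\delta_{ij}x_i^{p-1}+\frac{\partial h_j}{\partial x_i}\Big)\otimes\theta_js .
\]
As in section \ref{raising}, it is a Morita equivalence followed by restriction along $D\to\End_{D'}(F^*D')$.
By lemma \ref{OV}, this morphism is an Artin--Schreier extension with $b_{ij}=c_{ij}^p$.
The first assertion now follows from proposition \ref{abssupp}.

On each geometric fiber over $X_0'$, the map $\pi$ is an \'etale endomorphism of the connected group $\mathbb G_a^d$, so it is surjective.
The proof of theorem \ref{local} then gives the second assertion.
\end{proof}

\end{document}
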